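\documentclass[aip,amsmath,amssymb,reprint]{revtex4-1}

\usepackage{amsthm}
\usepackage[T1]{fontenc}
\usepackage{mathptmx}

\newcommand{\ER}{Erd\H{o}s--R\'{e}nyi }
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{A short proof of global synchronization for oscillators on a random graph}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Place $n$ identical Kuramoto oscillators at the vertices of an \ER graph with edge probability $p$. How large must $p$ be for almost every initial condition to lead to the all-in-phase state? Kassabov, Strogatz, and Townsend showed that $p\gg\log^2(n)/n$ is enough, as a consequence of a theorem about the spectral norms of the centered adjacency and Laplacian matrices. We prove their theorem in a few lines by evaluating the Laplacian quadratic form on two explicit vectors of equal length. The same lines prove the stronger criterion of Rakoto Endor and Waldspurger, that a graph synchronizes globally if its Laplacian eigenvalues satisfy $\lambda_n<2\lambda_2$, and they also recover the known sharp range $p\geq(1+\varepsilon)\log(n)/n$. The resulting bound for finite networks is explicit: global synchrony fails with probability at most $2ne^{-np/40}$. For $n=10^6$ and $p\geq0.00111$, it therefore holds with probability at least $99.9998\%$.
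\end{abstract}

\maketitle

\begin{quotation}
A network of identical oscillators can become trapped in a stable pattern in which the phases disagree. Well-connected random networks are known to have no such traps, and this paper gives an elementary explanation. View the oscillators as points on the unit circle in the complex plane, and record the displacement of each one from the center of mass. Now rotate each displacement through the phase of its own oscillator. This changes none of the lengths. At a stable equilibrium, however, it at least doubles the sum of the squared differences across the edges of the network. A network whose Laplacian eigenvalues, apart from the trivial one, lie within a factor of less than two of each other leaves no room for such a doubling. All the displacements must then be zero.
\end{quotation}

\section{Introduction}

The Kuramoto model~\cite{Kuramoto} is a standard setting in which to ask how the wiring of a network affects its ability to synchronize. A network is called \emph{globally synchronizing} if, from all initial conditions outside a set of measure zero, the oscillators converge to a common phase. Long rings do not have this property,~\cite{Wiley} whereas all sufficiently dense networks do.~\cite{Taylor}

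For \ER graphs, in which each pair of vertices is joined independently with probability $p$, Ling, Xu, and Bandeira~\cite{LXB} established global synchrony with high probability for $p\gg\log(n)/n^{1/3}$. Kassabov, Strogatz, and Townsend~\cite{KST} lowered this to $p\gg\log^2(n)/n$. Their proof combines estimates for two order parameters, bounds on the number of edges between sets of vertices, and an amplification argument that drives all the phases into a half-circle. Abdalla \emph{et al.}~\cite{Abdalla} refined the amplification to reach $p\geq(1+\varepsilon)\log(n)/n$, and Jain, Mizgerd, and Sawhney~\cite{JMS} showed that the random graph process synchronizes as soon as it is connected.

A second approach comes from low-rank semidefinite programming. Ling~\cite{LingLocal} showed that the ratio $\lambda_n/\lambda_2$ of Laplacian eigenvalues controls synchronization on higher-dimensional spheres. Rakoto Endor and Waldspurger~\cite{REW} found the sharp condition, which on the circle reads $\lambda_n<2\lambda_2$. They proved it by constructing a dual certificate for an auxiliary convex program. McRae~\cite{McRae} shortened their proof, extended the criterion to normalized Laplacians, and applied it to random graphs. His is the simplest earlier route that we know to the theorem of Ref.~\onlinecite{KST}. Ling~\cite{LingImproved} has since extended the certificate method to Stiefel manifolds. These proofs cover every dimension, and they work with matrices formed from the Gram matrix of the configuration and its entrywise square.

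Our contribution is a proof for the circle in which that matrix analysis is replaced by a single complex test vector. The synchronization criteria below are known, and we derive them from scratch. The only outside results we use are standard facts about gradient flows and the concentration of random matrices, each stated where it is needed.

Let $G$ be a graph on $n\geq2$ vertices with adjacency matrix $A$. In a frame rotating at the common frequency, the phases obey
\begin{equation}
\frac{d\theta_j}{dt}=\sum_{k=1}^nA_{jk}\sin(\theta_k-\theta_j),\qquad 1\leq j\leq n.
\label{eq:model}
\end{equation}
Let $D$ be the diagonal matrix of degrees, let $L=D-A$ be the graph Laplacian, and let $0=\lambda_1\leq\lambda_2\leq\cdots\leq\lambda_n$ be the eigenvalues of $L$. Self-loops affect neither~\eqref{eq:model} nor $L$, so we omit them. Write $\one$ for the all-ones vector and $x^*$ for the conjugate transpose of $x\in\mathbb{C}^n$. Then $L\one=0$ and
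\begin{equation}
x^*Lx=\sum_{j<k}A_{jk}|x_j-x_k|^2.
\label{eq:L}
\end{equation}

System~\eqref{eq:model} is the gradient flow of the energy $\sum_{j<k}A_{jk}(1-\cos(\theta_k-\theta_j))$. The Hessian $H$ of this energy at $\theta$ is the real symmetric matrix with
\begin{equation}
x^*Hx=\sum_{j<k}A_{jk}\cos(\theta_k-\theta_j)\,|x_j-x_k|^2.
\label{eq:H}
\end{equation}
We call an equilibrium \emph{stable} if $H$ is positive semidefinite, in which case $x^*Hx\geq0$ for complex as well as real $x$. Since the Jacobian of~\eqref{eq:model} is $-H$, this definition includes every Lyapunov stable equilibrium.

For the gradient flow of a real-analytic function on a torus, every trajectory converges to a critical point.~\cite{Loj} Moreover, the initial conditions that converge to critical points where the Hessian has a negative eigenvalue form a set of measure zero (Lemma~A.1 of Ref.~\onlinecite{GLPR}). Thus, as is well known,~\cite{Abdalla} $G$ is globally synchronizing whenever all of its stable equilibria are all-in-phase.

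\section{Overview of the proof}

We work with the first and second harmonics of the phases,
\[
q_\theta=(e^{i\theta_1},\ldots,e^{i\theta_n})^\top,\qquad
q_{2\theta}=(e^{2i\theta_1},\ldots,e^{2i\theta_n})^\top,
\]
and with the order parameter $\rho_1=\frac1n\sum_je^{i\theta_j}$. Equilibrium makes the two harmonics orthogonal with respect to $L$. Stability makes the quadratic form~\eqref{eq:L} at least twice as large on the second harmonic as on the first. Together, these facts show that the form is at least twice as large on $q_{2\theta}-\rho_1q_\theta$ as on $q_\theta-\rho_1\one$. The two vectors have equal length, and the latter has mean zero. Hence either they vanish or $\lambda_n\geq2\lambda_2$.

The stability inequality is the one used by Ling, Xu, and Bandeira.~\cite{LXB} The plan of bounding a first-harmonic term by $\lambda_2$ and a second-harmonic term by $\lambda_n$ comes from Ling,~\cite{LingLocal} and the idea that a well-chosen use of the equilibrium equations makes the comparison sharp comes from Refs.~\onlinecite{REW,McRae}. The step that we have not found in the literature is the choice of the vector $q_{2\theta}-\rho_1q_\theta$. Orthogonality gives its quadratic form exactly and its length is evident, so there are no remainder terms to estimate.

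\section{Relations between the first and second harmonics}

We begin with the consequence of being at equilibrium.

\begin{lemma}
\label{lem:orth}
If $\theta$ is an equilibrium of~\eqref{eq:model}, then $q_{2\theta}^*Lq_\theta=0$.
\end{lemma}
\begin{proof}
We have $(Lq_\theta)_j=\mu_je^{i\theta_j}$, where
\[
\mu_j=\sum_kA_{jk}\bigl(1-e^{i(\theta_k-\theta_j)}\bigr).
\]
The equilibrium equations say that every $\mu_j$ is real. Therefore
\[
q_{2\theta}^*Lq_\theta=\sum_j\mu_je^{-i\theta_j}
=\overline{\sum_j\mu_je^{i\theta_j}}
=\overline{\one^\top Lq_\theta}=0.\qedhere
\]
\end{proof}

Next we use stability, in the single direction $q_\theta$.

\begin{lemma}
\label{lem:double}
If $\theta$ is a stable equilibrium of~\eqref{eq:model}, then $q_{2\theta}^*Lq_{2\theta}\geq2\,q_\theta^*Lq_\theta$.
\end{lemma}
\begin{proof}
Factoring a difference of squares gives
\[
|e^{2i\theta_j}-e^{2i\theta_k}|^2=\bigl(2+2\cos(\theta_k-\theta_j)\bigr)|e^{i\theta_j}-e^{i\theta_k}|^2.
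\]
Multiply by $A_{jk}$ and sum over $j<k$. By~\eqref{eq:L} and~\eqref{eq:H},
\[
q_{2\theta}^*Lq_{2\theta}=2\,q_\theta^*Lq_\theta+2\,q_\theta^*Hq_\theta,
\]
and the last term is nonnegative.
\end{proof}

The two lemmas combine as follows.

\begin{lemma}
\label{lem:key}
Let $\theta$ be a stable equilibrium of~\eqref{eq:model} and $c\in\mathbb{C}$. Set
\[
w=q_\theta-c\one,\qquad v=q_{2\theta}-c\,q_\theta.
\]
Then $|v_j|=|w_j|$ for every $j$, and $v^*Lv\geq2\,w^*Lw$.
\end{lemma}
\begin{proof}
The first claim holds because $v_j=e^{i\theta_j}w_j$. For the second, Lemma~\ref{lem:orth}, Lemma~\ref{lem:double}, and $L\one=0$ give, in turn,
\[
v^*Lv=q_{2\theta}^*Lq_{2\theta}+|c|^2q_\theta^*Lq_\theta
\geq2\,q_\theta^*Lq_\theta=2\,w^*Lw.\qedhere
\]
\end{proof}

\section{The spectral criterion}

We can now prove the criterion of Rakoto Endor and Waldspurger~\cite{REW} for the Kuramoto model.

\begin{theorem}
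\label{thm:main}
If $\lambda_n<2\lambda_2$, then every stable equilibrium of~\eqref{eq:model} is all-in-phase, and $G$ is globally synchronizing.
\end{theorem}
\begin{proof}
Let $\theta$ be a stable equilibrium and take $c=\rho_1$ in Lemma~\ref{lem:key}. Then $w$ is orthogonal to $\one$ and $\|v\|=\|w\|$, so
\[
\lambda_n\|w\|^2\geq v^*Lv\geq2\,w^*Lw\geq2\lambda_2\|w\|^2.
\]
This forces $w=0$, that is, $e^{i\theta_j}=\rho_1$ for every $j$.
\end{proof}

The theorem of Kassabov, Strogatz, and Townsend is phrased in terms of a parameter $0<p<1$ and the centered matrices
\[
\Delta_A=A-pJ,\qquad\Delta_L=L-(npI-pJ),
\]
where $J=\one\one^\top$ and $I$ is the identity. (The arXiv version of Ref.~\onlinecite{KST} describes $\Delta_L$ as $L$ minus its \ER expectation, but prints that expectation with the opposite sign. We use the intended sign. With the printed one, $\|\Delta_L\|\geq np$ and hypothesis (ii) below could never hold.) Their Theorem~11 states that the all-in-phase state is the only stable equilibrium provided that (i) $\|\Delta_A\|<np/12$, (ii) $\|\Delta_L\|<np/4$, and (iii)
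\[
\frac{\pi/4}{\arcsin\bigl(12\|\Delta_A\|/(np)\bigr)}>\frac{\log(n/6)}{\log\bigl(np/(2\|\Delta_L\|)-1\bigr)}+1,
\]
where $\|\cdot\|$ is the spectral norm. The following corollary contains that theorem, since it drops (i) and (iii) and weakens (ii).

\begin{corollary}
\label{cor:KST}
If $\|\Delta_L\|<np/3$ for some $p>0$, then every stable equilibrium of~\eqref{eq:model} is all-in-phase, and $G$ is globally synchronizing.
\end{corollary}
\begin{proof}
On vectors orthogonal to $\one$, the matrix $L$ acts as $npI+\Delta_L$. Hence $\lambda_2>2np/3$ and $\lambda_n<4np/3$, and Theorem~\ref{thm:main} applies.
\end{proof}

\section{Global synchrony of Erd\H{o}s--R\'{e}nyi graphs}

To apply Theorem~\ref{thm:main} to a random graph, we use the matrix Chernoff inequality (Theorem~1.1 of Ref.~\onlinecite{Tropp}). Let $X$ be a finite sum of independent random positive semidefinite $m\times m$ matrices, each of norm at most $R$, and suppose that $\mathbb{E}[X]=sI$. With $h(t)=t\log t-t+1$, the inequality states that
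\begin{equation}
\begin{aligned}
\mathbb{P}[\lambda_{\min}(X)\leq ts]&\leq m\,e^{-h(t)s/R},&&0<t\leq1,\\
\mathbb{P}[\lambda_{\max}(X)\geq ts]&\leq m\,e^{-h(t)s/R},&&t\geq1.
\end{aligned}
\label{eq:chernoff}
\end{equation}

\begin{theorem}
\label{thm:ER}
An \ER graph with $n\geq2$ vertices and edge probability $p>0$ is globally synchronizing with probability at least $1-2ne^{-np/40}$. If $p\geq80\log(n)/n$, this probability is at least $1-2/n$.
\end{theorem}
\begin{proof}
With $e_j$ the standard basis vectors, write
\[
L=\sum_{j<k}A_{jk}(e_j-e_k)(e_j-e_k)^\top.
\]
The summands are independent and positive semidefinite, have norm at most $2$, and preserve the subspace $\one^\perp$. On that subspace $\mathbb{E}[L]=npI$. Apply~\eqref{eq:chernoff} there with $m=n-1$, $R=2$, and $s=np$. Since $h(2/3)=0.0630\ldots$ and $h(4/3)=0.0502\ldots$ both exceed $1/20$, each of the events $\lambda_2\leq2np/3$ and $\lambda_n\geq4np/3$ has probability at most $ne^{-np/40}$. If neither occurs, then $\lambda_n<2\lambda_2$ and Theorem~\ref{thm:main} applies.
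\end{proof}

In particular, $p\gg\log(n)/n$ suffices as $n\rightarrow\infty$, which includes the range $p\gg\log^2(n)/n$ of Ref.~\onlinecite{KST}. Theorem~\ref{thm:ER} also implies the computer-assisted bounds of that paper. Table~\ref{tab:p} compares the tabulated values, and for $n=10^{20}$ we obtain $3.69\times10^{-17}$ in place of $3.50\times10^{-16}$.

\begin{table}
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c||cccc}
$n$ & $10^4$ & $10^5$ & $10^6$ & $10^7$\\
\hline
Ref.~\onlinecite{KST}\, & \,$0.33237$\, & \,$0.07168$\, & \,$0.01117$\, & \,$0.00157$\\
Theorem~\ref{thm:ER}\, & $0.0737$ & $0.00922$ & $0.00111$ & $0.000129$
\end{tabular}
\caption{Edge probabilities above which global synchrony is guaranteed with probability greater than $1-4/n$. The last row is $80\log(n)/n$, rounded up.}
\label{tab:p}
\end{table}

\subsection{Reaching the connectivity threshold}

The proof of the results of Ref.~\onlinecite{KST} is now complete. With little extra work, Lemma~\ref{lem:key} also gives the sharp range found by Abdalla \emph{et al.}~\cite{Abdalla} Near the connectivity threshold the degrees vary widely, and so do the eigenvalues of $L$. McRae~\cite{McRae} handles this by normalizing the Laplacian, and the next statement can also be deduced from his criterion. For us it is enough that $v$ and $w$ have the same modulus at every vertex.

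\begin{corollary}
\label{cor:degree}
If the minimum degree of $G$ satisfies $d_{\min}>3\|\Delta_A\|$ for some $p\geq0$, then $G$ is globally synchronizing.
\end{corollary}
\begin{proof}
At a stable equilibrium, take $c=\rho_1$ in Lemma~\ref{lem:key} and write $L=D-pJ-\Delta_A$. We have $Jw=0$, $v^*Jv\geq0$, and $v^*Dv=w^*Dw$. Thus
\begin{align*}
v^*Lv&\leq w^*Dw+\|\Delta_A\|\,\|w\|^2,\\
w^*Lw&\geq w^*Dw-\|\Delta_A\|\,\|w\|^2.
\end{align*}
Substituting into $v^*Lv\geq2\,w^*Lw$ gives $3\|\Delta_A\|\,\|w\|^2\geq w^*Dw\geq d_{\min}\|w\|^2$, so $w=0$.
\end{proof}

We need one more standard estimate: there is an absolute constant $C$ such that, for $p\geq\log(n)/n$, an \ER graph satisfies $\|A-\mathbb{E}[A]\|\leq C\sqrt{np}$ with probability at least $1-1/n$ (Theorem~5.2 of Ref.~\onlinecite{LeiRinaldo}; see also Ref.~\onlinecite{FeigeOfek}).

\begin{theorem}
Fix $\varepsilon>0$. If $p\geq(1+\varepsilon)\log(n)/n$, then an \ER graph is globally synchronizing with probability tending to $1$ as $n\rightarrow\infty$.
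\end{theorem}
\begin{proof}
Since $h(t)\rightarrow1$ as $t\rightarrow0$, we can fix $0<t<1$ with $(1+\varepsilon)h(t)>1$. Applying~\eqref{eq:chernoff} with $m=R=1$ to each degree, we get
\[
\mathbb{P}[d_{\min}\leq t(n-1)p]\leq n\,e^{-h(t)(n-1)p}\rightarrow0.
\]
Also $\mathbb{E}[A]=p(J-I)$, so $\|\Delta_A\|\leq C\sqrt{np}+1$ with probability at least $1-1/n$. For large $n$ we have $t(n-1)p>3(C\sqrt{np}+1)$, and Corollary~\ref{cor:degree} applies.
\end{proof}

\section{Discussion}

We have derived the global synchronization theorem of Kassabov, Strogatz, and Townsend from one inequality, Lemma~\ref{lem:key}, which holds at every stable equilibrium of every graph. The constant $2$ in Theorem~\ref{thm:main} is known to be the best possible for excluding equilibria with a positive semidefinite Hessian.~\cite{REW,McRae} The $4$-cycle illustrates this: it has $\lambda_2=2$ and $\lambda_n=4$, and $\theta_j=j\pi/2$ is an equilibrium with $H=0$.

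The freedom to choose $c$ also yields McRae's normalized criterion on the circle. For a positive diagonal matrix $M$, take $c=\one^\top Mq_\theta/\one^\top M\one$. Then $M^{1/2}w$ is orthogonal to the null vector $M^{1/2}\one$ of $M^{-1/2}LM^{-1/2}$ and has the same length as $M^{1/2}v$. The proof of Theorem~\ref{thm:main} therefore goes through with the eigenvalues of this matrix in place of those of $L$.

Our argument relies on complex multiplication, so it does not recover the results of Refs.~\onlinecite{REW,McRae} for higher-dimensional spheres. It would be interesting to know whether those results have an equally short proof.

\section*{Data Availability}
No data were generated. The last row of Table~\ref{tab:p} comes from the formula in its caption.

\end{document}
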